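\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ball}{\mathsf B}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\tF}{\tilde F}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title{All automorphisms of all quotients of $\cB(H)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Relative to a proper class of supercompact cardinals, it is consistent that every automorphism of every C*-algebra quotient of $\cB(H)$, for every Hilbert space $H$, is inner. This statement requires large cardinals, but its restriction to dimensions below any prescribed bound can be forced without them. Both proofs use a stability theorem, proved in ZFC, for the non-simple quotients.
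\end{abstract}

\maketitle

Let $H=\ell_2(\kappa)$ be a complex Hilbert space of infinite dimension $\kappa$. The \emph{rank} of an operator is the dimension of the closure of its range. For a cardinal $\aleph_0\le\lambda\le\kappa$ let $\cK_\lambda$ be the norm closure of the operators of rank less than $\lambda$. These are all the nontrivial closed ideals of $\cB(H)$ (\cite{Lu}), so $H$ has a whole family of Calkin algebras
\[
\cC_\lambda(H)=\cB(H)/\cK_\lambda .
\]
The classical one is $\cC_{\aleph_0}(H)$, and the only simple one is $\cC_\kappa(H)$.

For separable $H$, the Continuum Hypothesis gives an outer automorphism (\cite{PW}) and Todorcevic's Axiom, TA, rules them out (\cite{Fa1}). Farah \cite{Fa2} deduced from the Proper Forcing Axiom, PFA, that $\cC_{\aleph_0}(H)$ has only inner automorphisms for every $H$, and drew attention to the remaining quotients. Farah, McKenney and Schimmerling \cite{FMS} then found outer automorphisms of $\cC_\kappa(H)$ when $\kappa$ is regular and uncountable and $2^\kappa=\kappa^+$. In particular PFA refutes the extension of Farah's theorem to all quotients. The problem for general $\kappa$ and $\lambda$ is posed in \cite[\S8]{FGVV}, and the case $\lambda=\aleph_0<\kappa$ again in \cite[\S5]{PZ}. We prove that the full extension is nevertheless consistent.

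\begin{thm}\label{T1}
If the existence of a proper class of supercompact cardinals is consistent with ZFC, then so is the following statement. For every Hilbert space $H$ and every closed ideal $J$ of $\cB(H)$, all automorphisms of $\cB(H)/J$ are inner.
\end{thm}

\begin{thm}\label{T2}
Assume GCH and let $\Lambda$ be a cardinal. In a cofinality-preserving class forcing extension, all automorphisms of all quotients of $\cB(H)$ are inner whenever the dimension of $H$ is regular or at most $\Lambda$.
\end{thm}

Theorem~\ref{T2} covers the singular cardinals below $\Lambda$ and uses no large cardinals. In both theorems the singular dimensions are the main difficulty. They are reduced to the next result, whose terms are defined in \S\ref{S.Tools}.

\begin{thm}\label{T3}
For every $\delta>0$ there is $\e>0$ such that the following holds whenever $\aleph_0\le\lambda<\kappa$. Every $\e$-epimorphism modulo $\cK_\lambda$ is, in the norm of $\cC_\lambda(H)$, uniformly within $\delta$ of the conjugation by a unitary of $\cC_\lambda(H)$. In particular, all automorphisms of $\cC_\lambda(H)$ are inner.
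\end{thm}

Thus the theorem of \cite{Fa2} needs no additional axioms for nonseparable $H$, and it follows in full from TA. The last theorem shows that large cardinals cannot be removed from Theorem~\ref{T1}.

\begin{thm}\label{T4}
If $\kappa$ is singular, $2^\kappa=\kappa^+$ and $\square_\kappa$ holds, then $\cC_\kappa(H)$ has $2^{\kappa^+}$ outer automorphisms. Hence the statement in Theorem~\ref{T1} implies that $0^\#$ exists.
\end{thm}

The common plan is to write $H$ as a tensor product. An automorphism sends the two factors to algebras that commute modulo the ideal. We look for lifts that commute with a uniform error, and we read off an implementing operator from them.

Several ingredients have precedents. The commutant computations descend from Johnson and Parrott \cite{JP}. Passing to the next larger ideal and then diagonalizing, as in \S\ref{S.T3}, is a method of Larson and McKenney \cite{LM} for Boolean algebras. Ulam stability entered the subject in \cite{Fa1}; see also \cite{MV,AFT}. Lemma~\ref{L.UB} is a version of a diagonal argument for symmetric groups (\cite{MN,Be}). Cohen forcing was used to trivialize coherent families in \cite{DSV}. Our use of complete ultrafilters at singular cardinals is modelled on \cite{MS}, and the collapse in \S\ref{S.T1} is of the kind used in \cite{LH}.

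\subsection*{The structure of the paper}
After the preliminaries of \S\ref{S.Tools}, Theorem~\ref{T3} is proved in \S\ref{S.T3}. Simple quotients in regular dimensions are treated in \S\ref{S.Regular}, and \S\ref{S.Singular} gives a criterion for innerness in singular dimensions. Theorems~\ref{T2}, \ref{T1} and~\ref{T4} are proved in \S\ref{S.T2}, \S\ref{S.T1} and \S\ref{S.T4}. Automorphisms are $*$-automorphisms, and those of $\cB(H)$ itself are well known to be inner. For forcing we refer to \cite{Je} and \cite{Cu}.

\section{Preliminaries}\label{S.Tools}

Write $e_\xi$ for the basis vectors of $H$, $e_{\xi\zeta}$ for the matrix units, $p_S$ for the projection onto $\ell_2(S)$, and $\ball$ for the unit ball of $\cB(H)$. An operator $a$ is \emph{supported on} $S$ if $a=p_Sap_S$. The norm of the image of $a$ in $\cC_\lambda(H)$ is denoted by $\|a\|_\lambda$. Contractions and projections in $\cC_\lambda(H)$ lift to contractions and projections. The following facts come from the spectral theorem and the countability of the support of a vector.
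\begin{enumerate}
\item[(F1)] $\|a\|_\lambda$ is the infimum of $\|a(1-p)\|$ over projections $p$ of rank $<\lambda$. For uncountable $\lambda$ the projections $p_S$ suffice. If $\|a\|_\lambda>r$, then $a$ is bounded below by $r$ on a subspace of dimension $\lambda$.
\item[(F2)] If $\kappa$ is an uncountable limit cardinal, then $\|a\|_\kappa=\inf_{\nu<\kappa}\|a\|_\nu$.
\item[(F3)] Given at most $\lambda<\kappa$ operators, every set of size $\le\lambda$ is included in a set $S$ of size $\lambda$ such that each given $a$ commutes with $p_S$ and satisfies $\|a(1-p_S)\|\le\|a\|_{\lambda^+}$.
\end{enumerate}

Most proofs involve a small parameter $\e$. The symbol $o(1)$ denotes a bound that tends to $0$ with $\e$ and depends only on $\e$ and on the line of the proof in which it occurs. It never depends on cardinals, on operators, or on the stage of a recursion. We write $x\approx y$ for $\|x-y\|\le o(1)$, and $x\approx_\lambda y$ for $\|x-y\|_\lambda\le o(1)$.

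A map $F\colon\ball\to\ball$ is an \emph{$\e$-homomorphism} if its \emph{defects}
\[
F(ab)-F(a)F(b),\quad F(a^*)-F(a)^*,\quad F(\alpha a+\beta b)-\alpha F(a)-\beta F(b),
\]
for $|\alpha|+|\beta|\le1$, have norm at most $\e$. It is an \emph{$\e$-epimorphism modulo $\cK_\lambda$} if the defects are at most $\e$ in the seminorm $\|\cdot\|_\lambda$ and the range of $F$ is $\e$-dense in $\ball$ for this seminorm. We use two stability theorems, both with universal bounds.
\begin{itemize}
\item (Kazhdan \cite{Ka}.) A map from an amenable discrete group into the unitary group of a Hilbert space that is multiplicative up to $\e$ is uniformly within $o(1)$ of a unitary representation.
\item (McKenney--Vignati \cite{MV}.) An $\e$-homomorphism from the unit ball of a finite-dimensional C*-algebra into any C*-algebra is uniformly within $o(1)$ of a $*$-homomorphism.
\end{itemize}

\begin{lemma}\label{L.Center}
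Let $A$ be $\cB(H)$ or $\cC_\lambda(H)$. If $h\in A$ is normal and $\|[h,a]\|\le\delta$ for all contractions $a$, then the spectrum of $h$ has diameter at most $\delta$. Hence $A$ has trivial center, and a norm limit of inner automorphisms of $A$ is inner.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be in the spectrum. There are equivalent nonzero projections $p,q$ (of rank $1$, respectively $\lambda$) with $(h-\alpha)p$ and $q(h-\beta)$ as small as we wish. A partial isometry $a=paq$ from $q$ to $p$ shows that $|\alpha-\beta|\le\delta$. If the conjugations by $u_n$ and $u_{n+1}$ are within $2^{-n}$, then $u_n^*u_{n+1}$ is within $2^{-n}$ of a scalar of modulus one. So suitable multiples of the $u_n$ form a Cauchy sequence.
\end{proof}

\begin{lemma}\label{L.UB}
Let $\cM_t\subseteq\ball$ for $t\in T$, where $0<|T|\le\kappa$. Assume that for all $t\in T$ and $a\in\ball$ some $\cM_{t'}$ includes $\cM_t\cup\{a\}$. Then there are $t$ and an isometry $s$ such that $s,s^*\in\cM_t$ and $s^*\cM_ts=\ball$.
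\end{lemma}

\begin{proof}
Fix isometries $s_t$ with orthogonal ranges. If there were $a_t\in\ball\setminus s_t^*\cM_ts_t$ for every $t$, then $\sum_ts_ta_ts_t^*$ would belong to no $\cM_t$. Hence $s_t^*\cM_ts_t=\ball$ for some $t$. Now enlarge $\cM_t$ to contain $s_t$ and $s_t^*$.
\end{proof}

\section{Proof of Theorem~\ref{T3}: non-simple quotients}\label{S.T3}

The last sentence of the theorem follows from the rest by Lemma~\ref{L.Center}. Let $F$ be an $\e$-epimorphism modulo $\cK_\lambda$. Since $1$ is close to the range of $F$, we have $F(1)\approx_\lambda1$. Until \S\ref{S.Last} we assume that
\begin{equation}\label{E.p1}
\|F(p_1)\|_\lambda>1/2\quad\text{for some projection $p_1$ of rank $\lambda$.}
\end{equation}

\subsection{Ranks}
Fix a projection $q_1\approx_\lambda F(p_1)$ and let $\tau\ge\lambda$ be its rank.
\begin{enumerate}
\item[(a)] If $F(a)\approx_\lambda0$, then $a\approx_\lambda0$.
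\item[(b)] If $a\in\ball$ has rank $\le\lambda$, then $F(a)\approx_\lambda b$ for some $b$ of rank $\le\tau$.
\item[(c)] For every projection $q$ of rank $\le\tau$ there is a projection $p$ of rank $\le\lambda$ such that $F(1-p)q\approx_\lambda0$.
\end{enumerate}
For (a), note that if $\|a\|_\lambda>r$ then $rp_1=xay$ for some contractions $x,y$. For (b), factor $a$ through $p_1$. For (c), write $q=vq_1v^*$ with $v\approx_\lambda F(x)$, and let $p$ be the range projection of $xp_1$. We have $\tau<\kappa$, since otherwise (c) with $q=1$ contradicts (a).

\subsection{Straightening one tensor factor}
Identify $H$ with $H_0\otimes L$, where $H_0=\ell_2(\kappa)$ and $L=\ell_2(\lambda)$. Let $\Gamma$ be the group of signed permutation matrices on $L$ that fix all but finitely many basis vectors. It is locally finite and has size $\lambda$. By (F3) and Kazhdan's theorem there are a subspace $H'$ of codimension $\le\lambda$, reducing every $F(1\otimes g)$, and a unitary representation $\rho$ of $\Gamma$ on $H'$ such that $\rho(g)\approx F(1\otimes g)|_{H'}$. In applying (F3) we include the linear relations used next.

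Let $d_j=1-2e_{jj}$, and let $t_{jk}$ be the transpositions, with $t_{00}=1$. For $j\ne k$ we have $(1-d_j)(1-d_k)=0$ and $(1-t_{jk})(d_j+d_k)=0$. Therefore the commuting projections $f_j=(1-\rho(d_j))/2$ satisfy
\[
f_jf_k=0,\qquad \tfrac12(1-\rho(t_{jk}))(1-f_j-f_k)=0,
\]
because both left sides are projections of small norm. With $K=f_0H'$, the formula $U(\zeta\otimes e_j)=\rho(t_{0j})\zeta$ thus defines an isometry $U\colon K\otimes L\to H'$ such that $\rho(g)U=U(1\otimes g)$.

Let $r$ be the projection onto the complement of the range of $U$ in $H'$, and let $r\approx_\lambda F(x)$. For finite $J\subseteq\lambda$ we have $\rho(1-2p_J)r=r$, so $(1\otimes p_J)x\approx_\lambda0$ by (a). By (F3), $x$ is within $o(1)$ of a contraction of rank $\le\lambda$. By (b), $r$ has rank $\le\tau$. So $1-UU^*$ has rank $\le\tau$, and we may identify $K$ with $H_0$.

For $a\in\cB(H_0)$ and $T\subseteq\kappa$ write $\tF(a)=F(a\otimes1)$ and $U_T=U(p_T\otimes1)$. By (F3), off a reducing subspace of dimension $\lambda$ the operator $\tF(a)$ commutes with all $\rho(g)$ up to $o(1)$ in norm. Average it over $\Gamma$ with an invariant mean. An operator commuting with $\rho$ preserves $K$, so for every contraction $a$ there are a contraction $b$ and a set $T$ of size $\le\lambda$ such that
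\begin{equation}\label{E.big}
\tF(a)U_{\kappa\setminus T}\approx U(bp_{\kappa\setminus T}\otimes1).
\end{equation}
Moreover, (b) and (c) imply the following.
\begin{enumerate}
\item[(b$'$)] If $a$ is supported on a set of size $\le\lambda$, then $\tF(a)U_{\kappa\setminus T}\approx_\lambda0$ for all large enough $T$ of size $\le\tau$.
\item[(c$'$)] If $|T|\le\tau$, then $\tF(p_{\kappa\setminus S})U_T\approx_\lambda0$ for all large enough $S$ of size $\le\lambda$.
\end{enumerate}

\subsection{Diagonalization}
\begin{lemma}\label{L.Diag}
There is $S$ of size $\le\lambda$ such that for every contraction $a$ supported on $\kappa\setminus S$ there is a contraction $b$ with $\tF(a)U\approx_\lambda U(b\otimes1)$.
\end{lemma}

\begin{proof}
First consider contractions supported on sets of size $\le\lambda$. Call such an $a$ \emph{bad} if there is no contraction $b$ with $\|\tF(a)U-U(b\otimes1)\|_\lambda\le\delta_0$. Here $\delta_0=o(1)$ is the total error in \eqref{E.bad} below, which does not depend on this definition.

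Suppose there are bad contractions supported off every set of size $\le\lambda$. For $\xi<\lambda^+$ we choose increasing sets $S_\xi$ of size $\le\lambda$, disjoint sets $D_\xi$ of size $\le\tau$, and bad $a_\xi$ supported on $S_{\xi+1}\setminus S_\xi$. Take unions at limit stages. Given $S_\xi$, choose $T\supseteq\bigcup_{\zeta<\xi}D_\zeta$ by (b$'$) for $p_{S_\xi}$, and then $S'\supseteq S_\xi$ by (c$'$) for $T$. Choose a bad $a_\xi$ supported off $S'$, and $T'\supseteq T$ by (b$'$) for $a_\xi$. Put $D_\xi=T'\setminus T$, and choose $S_{\xi+1}$, including $S'$ and the support of $a_\xi$, by (c$'$) for $T'$. Then
\[
\tF(p_{S_\xi})U_{D_\xi}\approx_\lambda0,\quad
\tF(p_{\kappa\setminus S_{\xi+1}})U_{D_\xi}\approx_\lambda0,\quad
\tF(a_\xi)U_{\kappa\setminus D_\xi}\approx_\lambda0 .
\]
Apply \eqref{E.big} to $a=\sum_\xi a_\xi$, and take $\xi$ such that $D_\xi$ misses the exceptional set. Since $a=ap_{S_\xi}+a_\xi+ap_{\kappa\setminus S_{\xi+1}}$, we get
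\begin{equation}\label{E.bad}
\tF(a_\xi)U\approx_\lambda\tF(a_\xi)U_{D_\xi}\approx_\lambda\tF(a)U_{D_\xi}\approx U(bp_{D_\xi}\otimes1),
\end{equation}
a contradiction. Fix $S$ off which no bad contraction is supported.

Let $a$ be any contraction supported off $S$, and take $b,T$ from \eqref{E.big}. Choose $S'$ by (c$'$) for $T$ so that $p_{S'}$ commutes with $a$. Then $\tF(a)U_T\approx_\lambda\tF(ap_{S'})U_T\approx_\lambda U(b'p_T\otimes1)$ for some $b'$. So $b''=bp_{\kappa\setminus T}+b'p_T$ satisfies the required estimate. Since $\|b''\|=\|b''\otimes1\|_\lambda\le1+o(1)$, it can be rescaled to a contraction.
\end{proof}

By (c), enlarge $S$ so that $\tF(p_{\kappa\setminus S})(1-UU^*)\approx_\lambda0$. Let $s_0$ be an isometry of $H_0$ onto $\ell_2(\kappa\setminus S)$, and choose contractions $\psi(a)$ with
\[
\tF(s_0as_0^*)U\approx_\lambda U(\psi(a)\otimes1).
\]
Since $\|b\otimes1\|_\lambda=\|b\|$, the map $\psi$ is an $o(1)$-homomorphism in norm. By (a) and the choice of $S$, the operator $\psi(e_{00})$ is close to a nonzero projection. Fix a unit vector $\zeta$ with $\psi(e_{00})\zeta\approx\zeta$.

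For each finite-dimensional $E\ni e_0$ take a $*$-homomorphism $\psi_E$ on $\cB(E)$ close to $\psi$. Let $v$ be a weak cluster point of the linear maps $\xi\mapsto\psi_E(\xi e_0^*)\zeta$, where $\xi e_0^*=\langle\cdot,e_0\rangle\xi$. Then $v\xi\approx\psi(\xi e_0^*)\zeta$ for $\|\xi\|\le1$. Hence $v^*v\approx1$ and $\psi(a)v\approx va$ for all contractions $a$.

Let $J$ be an isometry of $H$ onto $H_0\otimes e_0$, let $s=(s_0\otimes1)J$, and let
\[
u=F(s^*)U(v\otimes1)J .
\]
For $x\in\ball$ write $JxJ^*=a\otimes e_{00}$. Since $F(1\otimes e_{00})U\approx_\lambda U(1\otimes e_{00})$, we have $F(sxs^*)U\approx_\lambda U(\psi(a)\otimes e_{00})$. Therefore
\[
F(x)u\approx_\lambda F(s^*)U(\psi(a)v\otimes e_{00})J\approx ux ,
\]
and the case $x=1$ of the same formula gives $u^*u\approx_\lambda1$. Thus $uu^*$ almost commutes with the range of $F$, and $uu^*\approx_\lambda1$ by Lemma~\ref{L.Center}. The unitary part of the image of $u$ in $\cC_\lambda(H)$ is as required.

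\subsection{The remaining case}\label{S.Last}
Suppose \eqref{E.p1} fails. Take a projection $q_0$ of rank $\lambda$ and $x$ with $F(x)\approx_\lambda q_0$. Let $p_0$ be the spectral projection of $x^*x$ for $[1/2,1]$. Then $p_0=2x^*xy$ and $1-p_0=2(1-x^*x)y'$ for some contractions $y,y'$, so $F(p_0)\approx_\lambda q_0$. The rank $\sigma$ of $p_0$ exceeds $\lambda$. It is less than $\kappa$, since otherwise $1\approx_\lambda F(w)^*q_0F(w)$ for an isometry $w$.

As in (a), $F(a)\approx_\lambda0$ implies $a\approx_\sigma0$. Hence any $F'\colon\ball\to\ball$ with $F(F'(b))\approx_\lambda b$ is an $o(1)$-epimorphism modulo $\cK_\sigma$, and $F'(q_0)\approx_\sigma p_0$. So $F'$ satisfies \eqref{E.p1} with $\sigma$ in place of $\lambda$. The case already proved yields $1=\|p_0\|_\sigma\approx\|q_0\|_\sigma=0$, which is absurd. \qed

\section{Regular dimensions}\label{S.Regular}

\subsection{Easton products}\label{S.Easton}
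Let $V$ satisfy GCH, and let $\chi(\lambda)\ge\lambda^{++}$ be a regular cardinal for every regular $\lambda\ge\aleph_0$. Let $\bbP$ be the Easton product adding Cohen functions $g_{\lambda,\eta}\colon\lambda\to\lambda$ for $\eta<\chi(\lambda)$, and let $G$ be generic. We call the pairs $(\lambda,\eta)$ \emph{coordinates}.

The following standard facts (\cite[Chapter~15]{Je}) do not need $\chi$ to be monotone. Cofinalities are preserved. For regular $\Theta$, the model $N=V[G_{>\Theta}]$ has no new $\Theta$-sequences, and $\bbP_{\le\Theta}$ is $\Theta^+$-cc in $N$. For a set $I$ of at most $\Theta$ coordinates of $\bbP_{\le\Theta}$, the factor $\bbP(I)$ has size $\le\Theta$. Every subset of $\Theta$ in $V[G]$ has a name in $N$ over such a factor.

In the next two lemmas $\Theta$ is regular, and `almost all' means all but at most $\Theta$ many.

\begin{lemma}\label{L.Hom}
In $V[G]$ let $X_\eta\subseteq\Theta$ for $\eta<\Theta^{++}$. There are a poset $\bbQ$ of size $\le\Theta$ and sets $U_q\subseteq\Theta^{++}$ of size $\Theta^{++}$, for $q\in\bbQ$, such that $q'\le q$ implies $U_{q'}\subseteq U_q$ and the following holds. Suppose $Z\subseteq\Theta$, the formula $\varphi$ is absolute, and for each $\eta$ there is $\beta<\Theta$ with $\varphi(Z,X_\eta,\beta)$. Then for every $q$ there are $q'\le q$ and $\beta$ such that $\varphi(Z,X_\eta,\beta)$ holds for almost all $\eta\in U_{q'}$.
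\end{lemma}

\begin{proof}
In $N$ choose names for the $X_\eta$ over factors $\bbP(I_\eta)$ with $|I_\eta|\le\Theta$. Since $2^\Theta=\Theta^+$ in $N$, we may restrict to $\Theta^{++}$ indices for which the $I_\eta$ form a $\Delta$-system with root $I$ and the names are isomorphic over $I$. The posets $\bbP(I_\eta\setminus I)$ are then copies of one poset $\bbQ$. If $G_\eta\subseteq\bbQ$ is the corresponding filter, then $X_\eta=\dot X[G_\eta]$ for a single name $\dot X\in N[G\restriction I]$. By genericity $U_q=\{\eta:q\in G_\eta\}$ has size $\Theta^{++}$.

Choose $I'\supseteq I$ of size $\le\Theta$ with $Z\in N'=N[G\restriction I']$. Almost all $G_\eta$ are generic over $N'$. Take one such $\eta\in U_q$, a witness $\beta$ for it, and $q'\le q$ in $G_\eta$ that forces $\varphi(Z,\dot X,\beta)$ over $N'$.
\end{proof}

We apply this with operators coded by their matrices and with $\varphi$ a norm inequality.

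\begin{lemma}\label{L.Luzin}
Let $R\in V$ be a set of regular cardinals $\lambda\le\Theta$ with $\chi(\lambda)\ge\Theta^{++}$. Let $\bbR$ be the factor of $\bbP$ adding $g_\eta=(g_{\lambda,\eta})_{\lambda\in R}$ for one $\eta$. For every $U\subseteq\Theta^{++}$ of size $>\Theta$ there is $p\in\bbR$ such that every $p'\le p$ is extended by $g_\eta$ for more than $\Theta$ many $\eta\in U$.
\end{lemma}

\begin{proof}
Otherwise the conditions extended by at most $\Theta$ of these $g_\eta$ form a dense set. It has size $\le\Theta$, so it lies in an extension of $N$ by $\Theta$ coordinates, and almost all $g_\eta$ meet it. Then $|U|\le\Theta$.
\end{proof}

\subsection{Left lifts and pairs}\label{S.Pairs}
The following notation is used through \S\ref{S.T1}. Let $\Phi$ be an automorphism of $\cC_\kappa(H)$, and let $\Phi_*\colon\cB(H)\to\cB(H)$ be a lifting of it that maps $\ball$ into $\ball$. Write $\equiv$ for equality modulo $\cK_\kappa$. Identify $H$ with $H\otimes H$, and let $J$ be the isometry $\xi\mapsto e_0\otimes\xi$. Since $1-JJ^*$ has rank $\kappa$, there is an isometry $W\equiv\Phi_*(J)$.

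A \emph{left lift} of $a\in\ball$ is a contraction $x\equiv\Phi_*(a\otimes1)$. A \emph{pair} for $b\in\ball$ consists of contractions $y\equiv\Phi_*(1\otimes b)$ and $c\equiv\Phi_*(b)$. Left lifts and pairs are closed under products and adjoints, and every $c\in\ball$ occurs in a pair $(y,c)$. We have
\begin{equation}\label{E.pairs}
xy\equiv yx,\qquad yW\equiv Wc,\qquad W^*y\equiv cW^*,\qquad W^*xW\equiv\langle ae_0,e_0\rangle .
\end{equation}

\begin{prop}\label{P.Regular}
In $V[G]$, if $\kappa$ is regular then all automorphisms of $\cC_\kappa(H)$ are inner.
\end{prop}

\begin{proof}
Let $\e=0$ if $\kappa>\aleph_0$, and let $\e>0$ be small otherwise. Enumerate as $u_\beta$, $\beta<\kappa$, the self-adjoint contractions with finitely many nonzero entries, all complex rational. Fix isometries $s_\gamma$ of $H$ onto $\ell_2(X_\gamma)$, where the sets $X_\gamma$, $\gamma<\kappa$, are disjoint. For $\eta<\kappa^{++}$ let
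\[
\textstyle c_\eta=\sum_\gamma s_\gamma u_{g_{\kappa,\eta}(\gamma)}s_\gamma^*,
\]
and choose a pair $(y_\eta,c_\eta)$ with $y_\eta$ self-adjoint. Apply Lemma~\ref{L.Hom} to these pairs, with $\Theta=\kappa$. Let $\ell_q(x)$ be the least $r$ such that $\|[x,y_\eta]\|\le r$ for almost all $\eta\in U_q$.

For every left lift $x$ and every $\eta$ there is a positive contraction $h\in\cK_\kappa$, from a fixed list of length $\kappa$, with $\|[x(1-h),y_\eta]\|\le\e$. If $\kappa>\aleph_0$, take $h=p_\beta$ commuting with $y_\eta$, for a large ordinal $\beta<\kappa$. If $\kappa=\aleph_0$, take $h=u_\beta$ from a quasicentral approximate unit. By Lemma~\ref{L.Hom}, the sets
\[
\cM_q=\{a\in\ball:\ a\text{ has a left lift $x$ with }\ell_q(x)\le\e\}
\]
satisfy the hypothesis of Lemma~\ref{L.UB}. So there is $q$ such that every $a\in\ball$ has a left lift $x_a$ with $\ell_q(x_a)\le3\e$.

Strengthen $q$ so that, for some $\beta<\kappa$, we have $\|(y_\eta W-Wc_\eta)(1-p_\beta)\|\le\e$ for almost all $\eta\in U_q$. Take $p$ from Lemma~\ref{L.Luzin} for $U_q$ and $R=\{\kappa\}$. Choose $\gamma$ outside the domain of $p$ with $X_\gamma\cap\beta=\emptyset$, and put $w=Ws_\gamma$. For each $\beta'<\kappa$, more than $\kappa$ many $\eta\in U_q$ satisfy $\|y_\eta w-wu_{\beta'}\|\le\e$. The $u_{\beta'}$ are weakly dense in the self-adjoint contractions. Hence for all $x\in\cB(H)$ and all self-adjoint $u\in\ball$,
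\begin{equation}\label{E.Schur}
\|[w^*xw,u]\|\le\ell_q(x)+2\e\|x\| .
\end{equation}

\emph{Case 1: $\kappa>\aleph_0$.} The operators $x$ with $\ell_q(x)=0$ and $x\equiv\Phi_*(a\otimes1)$ for some $a$ form a $*$-algebra, and $x\mapsto a$ is a $*$-homomorphism onto $\cB(H)$. By \eqref{E.Schur} and \eqref{E.pairs}, $w^*xw=\langle ae_0,e_0\rangle$. Therefore $v(ae_0)=xwe_0$ defines an isometry $v$ with $xv=va$. So $\Phi_*(a\otimes1)v\equiv va$ for all $a$.

Let $r$ be a projection with $\Phi_*(r)\equiv vv^*$. Then $r\not\equiv0$, and $r$ commutes with $\cB(H)\otimes1$ modulo $\cK_\kappa$. Write $J_\beta\xi=\xi\otimes e_\beta$. We claim that $rJ_\beta\not\equiv0$ for some $\beta$.

Suppose not. Since $r(s_\gamma\otimes1)\equiv(s_\gamma\otimes1)r\not\equiv0$, there are $\xi_\gamma\in X_\gamma$ and $\beta_\gamma$ with $r(e_{\xi_\gamma}\otimes e_{\beta_\gamma})\ne0$. As $rJ_{\beta_\gamma}$ has rank $<\kappa$, there is also $\zeta_\gamma\in X_\gamma$ with $r(e_{\zeta_\gamma}\otimes e_{\beta_\gamma})=0$. For $a=\sum_\gamma e_{\xi_\gamma\zeta_\gamma}$, the commutator $[r,a\otimes1]$ is nonzero on $\kappa$ many basis vectors. This contradiction proves the claim.

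Now $u=\Phi_*(J_\beta^*)v$ satisfies $u\not\equiv0$ and $\Phi_*(a)u\equiv ua$ for all $a$. By Lemma~\ref{L.Center}, $u^*u$ and $uu^*$ are scalars modulo $\cK_\kappa$. Hence $\Phi$ is inner.

\emph{Case 2: $\kappa=\aleph_0$.} Let $x\equiv\Phi_*(a\otimes1)$ be a $*$-polynomial of bounded size in the chosen left lifts. By \eqref{E.Schur}, \eqref{E.pairs} and Lemma~\ref{L.Center}, $w^*xw\approx\langle ae_0,e_0\rangle$. In particular $xw\approx0$ if $x$ is compact. So the operators $z_n=x_{e_{n0}}w$ satisfy $z_n^*z_n\approx1$ and $z_m^*z_n\approx0$ for $m\neq n$. Below, limits in $n$ are weak limits along a fixed nonprincipal ultrafilter. The limit $z$ of the $z_n$ satisfies $z\approx0$.

Fix $t\in\ball$ with $\Phi_*(t)\equiv s_\gamma$. For $b\in\cB(H)$ put $y=\Phi_*(1\otimes tbt^*)$ and $c=\Phi_*(b)$, so that $yw\equiv wc$. Define
\[
\psi(b)=\lim_n\,(z_n-z)^*y(z_n-z).
\]
Compact perturbations of $y$ do not affect the limit, so $\psi$ is positive and linear.

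Let $b\in\ball$. Apply Lemma~\ref{L.UB} to the sets $\{a:\|[y,x_a](1-p_m)\|\le\e\}$, $m<\omega$. We get $m$, an isometry $s$, and $a_n$ in the $m$-th set with $e_{n0}=s^*a_ns$. Then $z_n\approx x_{s^*}x_{a_n}x_sw$, and so
\[
yz_n-z_nc\approx[y,x_{s^*}]x_{a_n}x_sw+x_{s^*}[y,x_{a_n}]p_mx_sw+x_{s^*}x_{a_n}(yx_sw-x_swc).
\]
Multiply by $(z_n-z)^*$ on the left and pass to the limit. The first term has a fixed compact left factor, so it contributes $0$. The other two have fixed compact right factors, so they contribute compact operators. Hence $\psi(b)\approx_{\aleph_0}\Phi_*(b)$.

The singular part of $\psi$ is positive and vanishes on the compact operators. Composing it with a faithful normal state and using an uncountable almost disjoint family, we find an infinite $X$ such that it vanishes at $p_X$. Let $s$ be an isometry onto $\ell_2(X)$. Then $b\mapsto\Phi_*(s)^*\psi(sbs^*)\Phi_*(s)$ is weakly continuous on $\ball$, and it approximates $\Phi_*$ within $o(1)$ modulo the compact operators.

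Since $\e$ was arbitrary, $\{(b,c)\in\ball^2:\Phi_*(b)\equiv c\}$ is Borel. An automorphism with Borel graph is inner by \cite{Fa1}. (The graph defines an automorphism in a forcing extension satisfying TA, where it is inner, and innerness is a $\boldsymbol\Sigma^1_2$ statement.)
\end{proof}

\section{Singular dimensions: frames}\label{S.Singular}

Let $\kappa$ be singular and $\theta=\cf\kappa$. Fix an increasing sequence of regular cardinals $\lambda_i>\theta$, $i<\theta$, cofinal in $\kappa$. An \emph{$\e$-frame} for $\Phi$ is a sequence of contractions $z_\xi$, $\xi<\kappa$, with the following properties.
\begin{enumerate}
\item[(A)] For some $\nu<\kappa$, we have $\|z_\xi^*z_\xi-1\|_\nu\le\e$ and $\|z_\xi^*z_\zeta\|_\nu\le\e$ for all $\xi\ne\zeta$.
\item[(B)] For every pair $(y,c)$ there is $\nu<\kappa$ such that $\|yz_\xi-z_\xi c\|_\nu\le\e$ for all $\xi$.
\end{enumerate}
We also need a mild assumption on $\kappa$.
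\begin{enumerate}
\item[(C)] For cofinally many regular $\nu<\kappa$, the universe is a $\nu$-cc forcing extension of a model $N$ in which $\mu^\nu<\kappa$ for all $\mu<\kappa$.
\end{enumerate}
The extension may be trivial, so (C) holds if $\kappa$ is a strong limit.

\begin{lemma}\label{L.Frame}
If \textup{(C)} holds and $\Phi$ has an $\e$-frame for every $\e>0$, then $\Phi$ is inner.
\end{lemma}

\begin{proof}
Fix an $\e$-frame. Apply Lemma~\ref{L.UB} to the sets of those $b$ that have a pair satisfying (B) with $\nu=\lambda_i$. We obtain one $\nu$, and a pair $(y_b,F(b))$ for every $b\in\ball$, such that $y_bz_\xi\approx_\nu z_\xi F(b)$ for all $\xi$. Increase $\nu$ so that it is uncountable and as in (A) and (C).

Let $d$ be a defect of $F$, and let $k$ be the corresponding defect of $b\mapsto y_b$. Then $k\in\cK_\kappa$, $\|k\|\le2$, and
\[
d\approx_\nu z_\xi^*kz_\xi\quad\text{for all }\xi<\kappa .
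\]
We claim that $d\approx_\nu0$. Choose orthonormal vectors $v_j$, $j<\nu$, with $\|dv_j\|\ge\|d\|_\nu-\e$. By the chain condition there is $T\in N$ of size $<\kappa$ with $k\approx kp_T$. Likewise, for each $\xi$ the vectors $p_Tz_\xi v_j$, $j<\nu$, are supported on a subset of $T$ that lies in $N$ and has size $\le\nu$. There are fewer than $\kappa$ such subsets. So one of them, $T'$, serves for distinct indices $\xi_\alpha$, $\alpha<\mu$, where $\mu=((2^\nu)^+)^N$.

For $\alpha<\beta<\mu$, the estimates
\begin{equation}\label{E.j}
\langle z_{\xi_\alpha}v_j,z_{\xi_\beta}v_j\rangle\approx0,\qquad dv_j\approx z_{\xi_\alpha}^*kz_{\xi_\alpha}v_j
\end{equation}
hold for all $j$ above some $j(\alpha,\beta)<\nu$, by (F1). By the chain condition we may take the function $j(\cdot,\cdot)$ in $N$. The Erd\H os--Rado theorem in $N$ gives a set of $\nu^+$ many $\alpha$ and a single $j$ for which \eqref{E.j} holds.

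Since $\ell_2(T')$ has density $\le\nu$, infinitely many of the vectors $p_Tz_{\xi_\alpha}v_j$ are within $\e$ of one vector $v$. The average of $n$ of the $z_{\xi_\alpha}v_j$ has squared norm at most $1/n+o(1)$. Hence $v\approx0$, so $dv_j\approx0$, and the claim follows.

Next apply Lemma~\ref{L.UB} to the sets of contractions within $\e$ of the range of $F$ in $\|\cdot\|_{\lambda_i}$. They cover $\ball$ by (F2), because $F$ lifts $\Phi$. It follows that $F$ is an $o(1)$-epimorphism modulo $\cK_{\nu'}$ for some $\nu'<\kappa$. By Theorem~\ref{T3}, $\Phi$ is within $o(1)$ of an inner automorphism. Lemma~\ref{L.Center} completes the proof.
\end{proof}

Call $\cA\subseteq\ball$ \emph{rich} if it contains all $e_{\xi0}$, is closed under products and adjoints, and has the following property. Whenever $\cA$ is an increasing union of sets $\cM_i$, $i<\theta$, there is $i$ such that each element of $\cA$ is a product of three elements of $\cM_i$. By Lemma~\ref{L.UB}, $\ball$ is rich.

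\begin{lemma}\label{L.Build}
Let $\cA$ be rich. Let $\ell$ be a seminorm on $\cB(H)$ with $\ell(x^*)=\ell(x)$ and $\ell(xx')\le\ell(x)\|x'\|+\|x\|\ell(x')$. Assume the following.
\begin{enumerate}
\item[(i)] Every $a\in\cA$ has a left lift $x_a$ with $\ell(x_a)\approx0$.
\item[(ii)] For all $k_i\in\ball$ and $T_i\in[\kappa]^{<\kappa}$, $i<\theta$, there is a pair $(y,m)$ such that $m$ is an isometry and, for unboundedly many $i$,
\[
\|[k_i,y]\|_{\lambda_i}\le\ell(k_i)+\e\quad\text{and}\quad\|p_{T_i}m\|_{\lambda_i}=0 .
\]
\end{enumerate}
Then $z_\xi=x_{e_{\xi0}}W$ is an $o(1)$-frame. Moreover, there is $\nu<\kappa$ such that
\begin{equation}\label{E.three}
x_{aa'a''}W\approx_\nu x_ax_{a'}x_{a''}W\quad\text{for all }a,a',a''\in\cA .
\end{equation}
\end{lemma}

\begin{proof}
We claim that for some $i$, all contractions $k\in\cK_\kappa$ satisfy
\[
\|kW\|_{\lambda_i}^2\le\ell(k^*k)+4\e .
\]
Otherwise choose a counterexample $k_i$ for each $i$. Put $n_i=W^*k_i^*k_iW$, and choose $T_i$ of size $<\kappa$ with $\|n_i(1-p_{T_i})\|\le\e$. Apply (ii) to $k_i^*k_i$ and $T_i$. By \eqref{E.pairs} and (F2), for unboundedly many $i$ we have, in the seminorm $\|\cdot\|_{\lambda_i}$,
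\begin{align*}
\|n_i\|=\|mn_i\|&\le\|W^*yk_i^*k_iW\|+\e\le\|W^*k_i^*k_iyW\|+\ell(k_i^*k_i)+2\e\\
&\le\|n_im\|+\ell(k_i^*k_i)+3\e\le\ell(k_i^*k_i)+4\e .
\end{align*}
This contradiction proves the claim.

With $\nu=\lambda_i$, it follows that $kW\approx_\nu0$ whenever $k\in\cK_\kappa$ is a $*$-polynomial of bounded size in the $x_a$. This gives \eqref{E.three}. Applied to $x_{e_{\xi0}}^*x_{e_{\zeta0}}$ and to $x_{e_{\xi0}}^*x_{e_{\xi0}}-x_{e_{00}}$, it also gives (A), since $x_{e_{00}}W\equiv W$.

For (B), fix a pair $(y,c)$ and apply richness to $\cM_i=\{a\in\cA:\|[x_a,y]\|_{\lambda_i}\le\e\}$. By \eqref{E.three} and $yW\equiv Wc$, there is $\nu'<\kappa$ with $yx_aW\approx_{\nu'}x_aWc$ for all $a\in\cA$.
\end{proof}

\section{The proof of Theorem~\ref{T2}}\label{S.T2}

We may assume $\Lambda$ is regular and uncountable. Force as in \S\ref{S.Easton}, with
\[
\chi(\lambda)=\begin{cases}\Lambda^{++}&\text{if $\lambda=\aleph_\alpha<\Lambda$ and $\alpha$ is odd,}\\ \lambda^{++}&\text{otherwise.}\end{cases}
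\]
By Theorem~\ref{T3} and Proposition~\ref{P.Regular}, it remains to treat an automorphism $\Phi$ of $\cC_\kappa(H)$ for a singular $\kappa<\Lambda$.

Condition (C) holds. Indeed, let $\nu=\aleph_{\alpha+1}<\kappa$ with $\alpha$ odd, and let $N=V[G_{\ge\nu}]$. In $N$ the poset $\bbP_{<\nu}$ is $\nu$-cc, and $\mu^\nu\le\mu^+$ for $\mu\ge\nu^{++}$. By Lemma~\ref{L.Frame} it suffices to verify the hypotheses of Lemma~\ref{L.Build}.

In $V$ choose the $\lambda_i=\kappa_i^+$ to be alephs of odd index with $\kappa_i>\theta$, and partition $\kappa$ into sets $D_i$ of size $\kappa_i$. Let $\cA$ be the set of partial permutation matrices that belong to $V$. It has size $\kappa^+\le\Lambda$.

\subsection{The ground model operators}
By the factorization of $\bbP$, every subset of $\kappa$ of size $<\kappa$ is included in one from $V$. We need one more property of the extension.

\begin{lemma}\label{L.Guess}
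Every $\theta$-sequence of elements of $V$ agrees on an unbounded subset of $\theta$ with a sequence that belongs to $V$. Consequently $\cA$ is rich.
\end{lemma}

\begin{proof}
The sequence has a name in $V[G_{>\theta}]$ over a poset of size $\le\theta$. List the conditions as $p_i$, $i<\theta$, each occurring unboundedly often. Let $o_i$ be a value of the $i$-th term forced by some extension of $p_i$. The sequence $(o_i)$ belongs to $V$, and the agreement is forced to be unbounded.

Let $\cA$ be the increasing union of the $\cM_i$. In $V$ fix isometries $s_i\in\cA$ with orthogonal ranges. Suppose $a_i\in\cA\setminus s_i^*\cM_is_i$ for all $i$. Take a sequence $(a_i')\in V$ in $\cA$ that agrees with $(a_i)$ unboundedly often. Then $\sum_is_ia_i's_i^*$ is in $\cA$ but in no $\cM_i$. So $\cA=s_i^*\cM_is_i$ for some $i$, and we increase the index of $\cM_i$ to capture $s_i$ and $s_i^*$.
\end{proof}

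In $V$ enumerate the partial permutation matrices supported on $D_i$ as $u_{i,\beta}$, $\beta<\lambda_i$. Also fix isometries $s_{i,\gamma}\in\cA$, for $i<\theta$ and $\gamma<\lambda_i$, with orthogonal ranges. For $\eta<\Lambda^{++}$ let
\[
\textstyle c_\eta=\sum_{i,\gamma}s_{i,\gamma}\,u_{i,g_{\lambda_i,\eta}(\gamma)}\,s_{i,\gamma}^* .
\]
Finally fix $t\in\cA$ having $\min(\kappa_i,\kappa_j)$ nonzero entries in $D_i\times D_j$ for all $i,j$. It exists because $\kappa_i>\theta$.

\begin{lemma}\label{L.Factor}
For every $U\subseteq\Lambda^{++}$ of size $>\Lambda$ there is $s\in\cA$ such that every $a\in\cA$ equals $s^*c_\xi s\,t\,s^*c_\zeta s$ for some $\xi,\zeta\in U$.
\end{lemma}

\begin{proof}
Working in $V$, inject the nonzero entries of $a$ in each $D_i\times D_j$ into those of $t$. This gives $a=dtd'$, where $d,d'\in\cA$ commute with all $p_{D_i}$.

Take $p$ from Lemma~\ref{L.Luzin} for $\Theta=\Lambda$ and $R=\{\lambda_i:i<\theta\}$. In $V$ choose $f(i)<\lambda_i$ outside the domain of the $\lambda_i$-th component of $p$, and let $s=\sum_is_{i,f(i)}p_{D_i}$. Then $s^*c_\eta s=\sum_iu_{i,g_{\lambda_i,\eta}(f(i))}$. Since $\theta<\lambda_0$, an extension of $p$ can make this equal to $d$, and another can make it equal to $d'$.
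\end{proof}

\subsection{The seminorm}
Fix $\e>0$ and pairs $(y_\eta,c_\eta)$, and apply Lemma~\ref{L.Hom} to them with $\Theta=\Lambda$. Say that $(q,i)$ \emph{bounds $x$ by $r$} if $[x,y_\eta]$ and $[x^*,y_\eta]$ are at most $r$ in $\|\cdot\|_{\lambda_i}$ for almost all $\eta\in U_q$. For a left lift $x$ and any $\eta$, both commutators have norm $\le\e$ off some $\ell_2(T)$ with $T\in V$ and $|T|<\kappa$. There are at most $\Lambda$ such sets $T$. Hence for every $q$ there are $q'\le q$ and $i$ such that $(q',i)$ bounds $x$ by $\e$.

Apply this to a left lift of each $c_\xi$. A single $(q,i)$ works for all $\xi$ in a set $U$ of size $\Lambda^{++}$. Let $s$ be given by Lemma~\ref{L.Factor} for $U$. Strengthen $q$ and increase $i$ to bound left lifts of $s$ and $t$ by $\e$ as well. Now every $a\in\cA$ has a left lift $x_a'$ that $(q,i)$ bounds by $7\e$. Since $|\cA|\le\Lambda$, there is $U'\subseteq U_q$ of size $\Lambda^{++}$ that contains no exceptional $\eta$ for any $x'_a$.

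Let $s'$ be given by Lemma~\ref{L.Factor} for $U'$, and fix pairs for the second coordinates $s'$ and $t$. Multiplying, we obtain a pair $(y_m,m)$ for every $m\in\cA$. Here $y_m$ is a product of two operators $y_\eta$ with $\eta\in U'$ and five operators from a fixed finite set. Put
\[
\ell_j(x)=\sup_{m\in\cA}\max\bigl(\|[x,y_m]\|_{\lambda_j},\|[x^*,y_m]\|_{\lambda_j}\bigr).
\]
For each $a\in\cA$ we have $\ell_j(x_a')\le19\e$ for all large $j$. Apply richness to the sets $\{a\in\cA:\ell_j(x'_a)\le19\e\}$. We get one $j$ such that every $a\in\cA$ has a left lift $x_a$ with $\ell_j(x_a)\le57\e$. So $\ell=\ell_j$ satisfies (i) of Lemma~\ref{L.Build}.

To check (ii), enlarge the $T_i$ to sets from $V$. By Lemma~\ref{L.Guess} there is a sequence $(T_i')\in V$ of sets of size $<\kappa$ agreeing with $(T_i)$ unboundedly often. In $V$ choose an injection of $\kappa$ into itself that maps each $D_l$ outside $\bigcup_{i\le l}T_i'$, and let $m\in\cA$ be its matrix. Then $p_{T_i'}m$ vanishes off $\ell_2(\bigcup_{l<i}D_l)$, so it has rank $<\lambda_i$. The pair $(y_m,m)$ is as required. \qed

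\section{The proof of Theorem~\ref{T1}}\label{S.T1}

\subsection{Generic ultrafilters}
Keep the notation of \S\ref{S.Singular}. Put $\tau=2^{2^\theta}$ and $\Pi=\prod_{i<\theta}\lambda_i$. A \emph{cone} is a set of the form $\{f\in\Pi:f\ge g\}$ with $g\in\Pi$.

\begin{prop}\label{P.Ultra}
Let $\kappa$ be a singular strong limit cardinal. Suppose $\bbS$ is a poset such that $\bbS\times\bbS$ adds no $\tau$-sequences of ordinals. Suppose also that $\bbS$ adds an ultrafilter $\cU$ on the ground model subsets of $\Pi$ that contains all cones and is closed under intersections of size $\theta$. Then all automorphisms of $\cC_\kappa(H)$ are inner.
\end{prop}

\begin{proof}
Partition $\kappa$ into sets $D_l$ of size $\lambda_l$. Fix isometries $s_{i,\gamma}$, for $i<\theta$ and $\gamma<\lambda_i$, onto disjoint coordinate subspaces. Let $\cR$ be the set of strictly increasing maps from $\theta$ to $\theta$. For $f\in\Pi$ and $r\in\cR$ choose a pair $(y_{f,r},m_{f,r})$, where $m_{f,r}$ is the isometry
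\[
\textstyle m_{f,r}=\sum_{l<\theta}s_{r(l),f(r(l))}\,p_{D_l}.
\]

Now work in an extension by $\bbS$. All operators, cardinals and seminorms $\|\cdot\|_\nu$ are still those of the ground model. Lemmas~\ref{L.UB} (for $|T|\le\tau$) and~\ref{L.Build} remain valid when the sets $\cM_t$, the seminorm $\ell$ and the map $a\mapsto x_a$ lie in the extension. This is because their proofs form only sequences of operators of length $\le\tau$, and these lie in the ground model. Put
\[
\ell_{i,r}(x)=\lim_{f\to\cU}\max\bigl(\|[x,y_{f,r}]\|_{\lambda_i},\|[x^*,y_{f,r}]\|_{\lambda_i}\bigr).
\]
If $x$ is a left lift, then $\inf_i\ell_{i,r}(x)=0$ for each $r$, by (F2) and the completeness of $\cU$.

Fix $\e>0$. For $h\colon\cR\to\theta$ let $\cM_h$ be the set of $a$ having a left lift $x$ with $\ell_{h(r),r}(x)\le\e$ for all $r$. There are $\tau<\kappa$ maps $h$. Lemma~\ref{L.UB} gives $h$ and left lifts $x_a$, $a\in\ball$, with $\ell_{h(r),r}(x_a)\le3\e$ for all $r$.

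Any $\theta$ members of $\cR$ are eventually dominated by a single one. So for some $i_0$, the set $\cR_0=\{r:h(r)\le i_0\}$ is cofinal under eventual domination. The seminorm $\ell=\sup_{r\in\cR_0}\ell_{i_0,r}$ satisfies (i) of Lemma~\ref{L.Build} with $\cA=\ball$.

To check (ii), let $k_i$ and $T_i$ be given. Choose $r\in\cR_0$ with $|T_i|<\lambda_{r(i)}$ for all large $i$. Choose $g\in\Pi$ such that $p_{T_i}s_{j,\gamma}=0$ whenever $|T_i|<\lambda_j$ and $\gamma\ge g(j)$. By the properties of $\cU$ there is $f\ge g$ with $\|[k_i,y_{f,r}]\|_{\lambda_{i_0}}\le\ell(k_i)+\e$ for all $i$. For large $i$, the operator $p_{T_i}m_{f,r}$ vanishes off $\ell_2(\bigcup_{l<i}D_l)$, so it has rank $<\lambda_i$. Thus (ii) holds, and $z_\xi=x_{e_{\xi0}}W$ is an $o(1)$-frame in the extension.

It remains to find a frame in the ground model. Fix names for the objects above, and let $x^1_a,z^1_\xi$ and $x^2_a,z^2_\xi$ be their values in an extension by $\bbS\times\bbS$. Apply Lemma~\ref{L.UB} to the sets $\{a:\|x_a^1-x_a^2\|_{\lambda_i}\le\e\}$. Together with \eqref{E.three}, this gives $\nu<\kappa$ such that $z^1_\xi\approx_\nu z^2_\xi$ for all $\xi$. Let $(p_1,p_2)$ force this for a specific $\nu$.

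In the ground model, let $z_\xi'$ be any value of $z^1_\xi$ forced by an extension of $p_1$. Then $p_2$ forces $z'_\xi\approx_\nu z^2_\xi$ for all $\xi$. Hence $(z'_\xi)$ is an $o(1)$-frame in the ground model, and Lemma~\ref{L.Frame} applies.
\end{proof}

\begin{corollary}\label{C.Compact}
If $\kappa$ is a strong limit cardinal and $\cf\kappa<\rho<\kappa$ for a strongly compact $\rho$, then all automorphisms of all quotients of $\cB(H)$ are inner.
\end{corollary}

\begin{proof}
Take $\lambda_0\ge\rho$. The cones generate a $\rho$-complete filter, which extends to a $\rho$-complete ultrafilter. Apply Proposition~\ref{P.Ultra} with trivial $\bbS$, and Theorem~\ref{T3}.
\end{proof}

\subsection{The model}
Start with a proper class of supercompact cardinals. After the standard preliminary forcing we may assume GCH. Let $\sigma_0=\aleph_1$, let $\sigma_{\alpha+1}$ be the least supercompact cardinal above $\sigma_\alpha$, and let $\sigma_\alpha=(\sup_{\beta<\alpha}\sigma_\beta)^+$ at limits. Iterate the L\'evy collapses $\Col(\sigma_\alpha,{<}\sigma_{\alpha+1})$ with Easton support. The resulting model $V$ satisfies GCH, and its uncountable successor cardinals are the $\sigma_\alpha$.

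Let $V[G]$ be the extension from \S\ref{S.Easton} with $\chi(\lambda)=\lambda^{++}$. By Theorem~\ref{T3} and Proposition~\ref{P.Regular}, it suffices to verify the hypothesis of Proposition~\ref{P.Ultra} in $V[G]$ for each singular $\kappa$.

In $V[G]$ we have $2^\lambda=\lambda^{++}$ for all regular $\lambda$. So $\kappa$ is a strong limit and $\tau=\theta^{+4}$ is regular. Choose $\sigma=\sigma_\alpha$ and $\rho=\sigma_{\alpha+1}$ with $\tau^{++}<\sigma<\rho<\kappa$. Cutting off both class forcings far above $\kappa$ does not change the subsets of $2^\kappa$, so we may treat them as set forcings. Then
\[
V[G_{\ge\rho}]=V_*[C][R],
\]
where $\rho$ is supercompact in $V_*$, the filter $C$ is generic for $\Col(\sigma,{<}\rho)$, and $R$ is generic for a $\rho$-directed closed poset $\bbR$.

Let $j\colon V_*\to M$ witness that $\rho$ is $\Omega$-supercompact, where $\Omega$ exceeds $\kappa$ and $|\bbR|$. We lift $j$ in four steps, by the standard methods of \cite{Cu}.
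\begin{enumerate}
\item By the absorption theorem for L\'evy collapses, $\Col(\sigma,[\rho,j(\rho)))$ is equivalent to $\bbR$ followed by a $\sigma$-closed collapse. After forcing with this collapse over $V_*[C][R]$, we can lift $j$ to $V_*[C]$ so that the target model contains $R$ and $j[R]$.
\item The set $j[R]$ is directed and has size $<j(\rho)$, so it has a lower bound in $j(\bbR)$. Forcing below this bound is $\sigma$-closed and lifts $j$ to $V[G_{\ge\rho}]$.
\item Conditions in $\bbP_{(\tau,\sigma]}$ have size $<\sigma$, so $j$ acts on them pointwise. Thus $j(\bbP_{(\tau,\sigma]})$ is the product of a copy of $\bbP_{(\tau,\sigma]}$ and the $\tau^+$-closed factor on the coordinates outside the range of $j$. Forcing with that factor lifts $j$ to $V[G_{>\tau}]$.
\item The poset $\bbP_{\le\tau}$ has size $<\rho$, so $j$ lifts to $V[G]$.
\end{enumerate}
Let $\bbS$ be the forcing used in steps (1)--(3). In $V[G_{>\tau}]$, the poset $\bbS\times\bbS$ is $\tau^+$-closed and $\bbP_{\le\tau}$ is $\tau^+$-cc. By Easton's lemma, $\bbS\times\bbS$ adds no $\tau$-sequences to $V[G]$.

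Take $\lambda_0\ge\rho$ and let $f^*(i)=\sup j[\lambda_i]$. This function belongs to the target model, because $j\restriction\kappa\in M$. It belongs to $j(\Pi)$, because $j(\lambda_i)$ is regular there and exceeds $\kappa$. It dominates $j(g)$ for every $g\in\Pi$. Since the critical point of $j$ exceeds $\theta$, the ultrafilter $\cU=\{X:f^*\in j(X)\}$ is as required. \qed

\section{The proof of Theorem~\ref{T4}}\label{S.T4}

As in \cite{Fa1} and \cite{FMS}, the automorphisms are limits of conjugations by diagonal unitaries. Square is used to get past the limit stages. By \cite[\S7.3]{To}, $\square_\kappa$ gives a map $\varrho\colon[\kappa^+]^2\to\kappa$ such that for $\alpha<\beta<\gamma$ and $\nu<\kappa$,
\begin{gather*}
\varrho(\alpha,\gamma)\le\max(\varrho(\alpha,\beta),\varrho(\beta,\gamma)),\qquad
\varrho(\alpha,\beta)\le\max(\varrho(\alpha,\gamma),\varrho(\beta,\gamma)),\\
|\{\alpha<\gamma:\varrho(\alpha,\gamma)\le\nu\}|\le|\nu|+\aleph_0 .
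\end{gather*}
With $\theta$ and $\lambda_i$ as in \S\ref{S.Singular}, let $N(\xi,i)=\{\xi\}\cup\{\zeta<\xi:\varrho(\zeta,\xi)\le\lambda_i\}$. These sets have size $\le\lambda_i$ and increase with $i$ to $\xi+1$. If $\zeta\in N(\xi,i)$, then $N(\zeta,i)=N(\xi,i)\cap(\zeta+1)$.

Enumerate $\cB(H)$ as $a_\xi$, $\xi<\kappa^+$. By lexicographic recursion on $(\xi,i)$, use (F3) to choose disjoint sets $Y_{\xi i},Y_{\xi i}'\subseteq\kappa$ of size $\lambda_i$ with the following properties.
\begin{enumerate}
\item Both miss $Y_{\zeta j}\cup Y'_{\zeta j}$ for all $(\zeta,j)\neq(\xi,i)$ with $\zeta\in N(\xi,i)$ and $j\le i$.
\item $p_{Y_{\xi i}}$ commutes with $a_\zeta$ and $b_\zeta$ for all $\zeta\in N(\xi,i)\setminus\{\xi\}$.
\end{enumerate}
Here $b_\zeta$ is a permutation unitary exchanging $Y_\zeta=\bigcup_iY_{\zeta i}$ with its complement. The sets $Y'_{\zeta i}$ ensure that the complement has size $\kappa$.

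For $t\subseteq\kappa^+$ and $\xi<\kappa^+$ let
\[
u^t_\xi=\prod\{1-2p_{Y_{\zeta i}}: i<\theta,\ \zeta\in t\cap N(\xi,i)\}.
\]
By (1), two sets in this product are disjoint if their indices are comparable coordinatewise. A product of two well-orders has no infinite antichain. So each basis vector is affected by finitely many factors, and $u_\xi^t$ is a self-adjoint unitary.

Let $\xi<\xi'$, and fix $i_0$ with $\xi\in N(\xi',i_0)$. In $u^t_\xi u^t_{\xi'}$, the factors with $i<i_0$ affect at most $\lambda_{i_0}$ basis vectors. The factors with $i\ge i_0$ that do not cancel have $\zeta>\xi$ and $\xi\in N(\zeta,i)$, so by (2) they commute with $a_\xi$ and $b_\xi$. Hence the conjugations by $u^t_\xi$ and $u^t_{\xi'}$ agree on $a_\xi$ and $b_\xi$ modulo $\cK_\kappa$.

The conjugations by the $u^t_\xi$ are therefore eventually constant at every element of $\cC_\kappa(H)$. Their limit $\Phi_t$ is a $*$-homomorphism and an involution, hence an automorphism. If $\xi$ is the least point at which $t$ and $t'$ differ, then $u^t_\xi u^{t'}_\xi=1-2p_{Y_\xi}$ anticommutes with $b_\xi$, so $\Phi_t\ne\Phi_{t'}$. This gives $2^{\kappa^+}$ automorphisms, and only $\kappa^+$ are inner.

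If $0^\#$ does not exist, then Jensen's covering theorem gives $2^\kappa=\kappa^+$ and $\square_\kappa$ for $\kappa=\beth_\omega$. This proves the last assertion. \qed

\section{Concluding remarks}

Theorems~\ref{T3} and~\ref{T4}, together with \cite{PW} and \cite{FMS}, show that in the constructible universe $\cC_\lambda(\ell_2(\kappa))$ has an outer automorphism if and only if $\lambda=\kappa$. With Theorem~\ref{T2}, this settles the question for every pair of cardinals. Outer automorphisms never exist when $\lambda<\kappa$. When $\lambda=\kappa$, their existence is independent of ZFC, and no large cardinals are needed in either direction.

By Corollary~\ref{C.Compact} and Solovay's theorem on cardinal arithmetic above a strongly compact cardinal, the square hypothesis cannot be dropped from Theorem~\ref{T4} if strongly compact cardinals exist. We have not determined the exact consistency strength of the statement in Theorem~\ref{T1}. Nor do we know whether $\cC_\kappa(\ell_2(\kappa))$ can have an outer automorphism when $\kappa$ is a singular strong limit cardinal with $2^\kappa>\kappa^+$.

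\end{document}
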